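\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\large\bf MULTI-BLACK HOLES AND THE NO-HAIR PROBLEM\\ FOR TODA P-BRANES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Static, asymptotically flat black holes with non-degenerate horizons are studied in the four-dimensional Einstein--Maxwell--dilaton models that describe intersecting $p$-branes. No spatial symmetry is assumed. For intersections related to a semisimple Lie algebra, with the branes belonging to different forms, the no-hair theorem is shown to hold if and only if the algebra is $A_1\oplus\dots\oplus A_1$. As soon as one entry of the quasi-Cartan matrix is negative, there is an open set of masses and charges each of which is carried, for every $N\ge2$, by a continuum of smooth static solutions with $N$ non-extremal black holes and no struts. For a dyon, whose two branes belong to one form, every static black hole is proved to be spherically symmetric, for any dilaton coupling. This settles the case left open by Mars and Simon. The $A_2$-model, the Kaluza--Klein dyon and the $M2$--$M5$ dyon are treated as examples.
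\end{abstract}

\section{Introduction}

A static vacuum black hole is the Schwarzschild one \cite{Is}, even if its horizon is not assumed to be connected \cite{BM}. In Einstein--Maxwell theory the known equilibria of several black holes are the extremal Majumdar--Papapetrou solutions, and other stationary axisymmetric equilibria have recently been excluded under natural asymptotic hypotheses \cite{HKWX}.

Much less is known when dilatons and several charges are present. The existing uniqueness proofs rely on a symmetric target space for the reduced equations \cite{BMG}. They cover one purely electric or purely magnetic field with any dilaton coupling, and the dyon with the string coupling \cite{Ma,MS,GIS}. The dyon with a general coupling was left open by Mars and Simon \cite{MS}.

Ivashchuk and Melnikov \cite{IM} described the spherically symmetric black holes for nearly arbitrary intersections of $p$-branes. These solutions obey Toda-type equations with a quasi-Cartan matrix $(A_{st})$; see also \cite{LY,LWWZ}. It was proposed in \cite{IM}, as a no-hair statement for that class, that such a solution is fixed by its charges and its extremality parameter. This is true, and the proof is short (Sect.~2). The question behind it is whether the Toda black holes are the only static ones. Here we answer this question in four non-compact dimensions for all intersections related to Lie algebras.

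In Sect.~3 we show that the answer is negative whenever some $A_{st}<0$. For every $N\ge2$ we construct smooth static solutions with $N$ non-degenerate horizons, and a continuum of them has the same mass and charges (Theorem 1). The black holes are held apart by the exchange of massless scalars.

This repulsion is known at the level of the leading long-range force \cite{LWZ,CCPS}. For extremal black holes with two Maxwell fields its sign was studied in \cite{CCPS2,Zh}. Cremonini, Cveti\v{c}, Pope and Saha \cite{CCPS} observed that the leading force can vanish for non-extremal $A_2$ black holes and suggested that this might point to new solutions. We know of no earlier construction of such solutions in these models. Balanced binaries with a self-interacting scalar field were found numerically in \cite{HR}. Our proof uses the Weyl reduction to a harmonic map with singular rods, as in \cite{We}, and the usual scheme of gluing followed by balancing.

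Sect.~4 contains the positive results. For orthogonal branes uniqueness holds (Theorem 2); this is a modest extension of \cite{MS}, needed to complete the classification. We then prove uniqueness of the static dyon for every coupling (Theorem 3). Sect.~5 gives examples.

\section{The model and Toda black holes}

We consider the action
\begin{equation}\label{act}
\int d^4x\sqrt{|g|}\Bigl\{R[g]-2|d\varphi|^2-\sum_{s\in S}e^{-2\lambda_s\cdot\varphi}F^s_{\mu\nu}F^{s\,\mu\nu}\Bigr\},
\end{equation}
where $\varphi$ takes values in $\R^l$, $\lambda_s\in\R^l$, and $S$ is a finite set of branes. Put
\begin{equation}
U^s=(1,\lambda_s)\in\R^{1+l},\qquad B_{st}=U^s\cdot U^t,\qquad A_{st}=2B_{st}/B_{tt}.
\end{equation}

The model of \cite{IM} with $d_1=2$ takes this form after reduction on its Ricci-flat internal spaces \cite{IMC}. Here the scalar metric is positive definite, $\eps_s=-1$, and every brane contains the time direction and has its own form. The internal scale factors become scalars, and magnetic forms are dualized. Our matrix $B$ is twice that of \cite{IM}, and $A$ is the same. Dyons, where two branes share a form, are treated in Sect.~4.2.

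Static fields are written as
\begin{equation}
g=-V^2dt^2+V^{-2}\gamma,\qquad F^s=d\Phi_s\wedge dt .
\end{equation}
Let $x=(x^0,\varphi)$ with $x^0=\ln V$, and let
$$e_0=(1,0),\qquad y_s=U^s\cdot x,\qquad D_s=e^{-2y_s}d\Phi_s .$$
With all operations referring to the 3-metric $\gamma$, the field equations are
\begin{gather}
\Delta x=\sum_s U^s\,D_s\cdot d\Phi_s,\qquad \dv D_s=0,\label{hm}\\
{\rm Ric}[\gamma]=2G,\qquad G=dx\cdot dx-\sum_s e^{-2y_s}d\Phi_s\otimes d\Phi_s .\label{ric}
\end{gather}
By (\ref{hm}), the current $dx-\sum_sU^s\Phi_sD_s$ is divergence-free. The system is elliptic in harmonic coordinates, so its solutions are real analytic where $V>0$.

\medskip\noindent{\bf Definition.} {\em A static black hole is a solution on a connected, simply connected 3-manifold $\Sigma$, compact apart from one end and with non-empty boundary, such that:

(a) $\hat g=V^{-2}\gamma$, $\varphi$ and $\Phi_s$ extend to smooth even fields on the double of $\Sigma$, and $V$ to a smooth odd function. In the interior $V>0$. On each boundary component (horizon) the $\Phi_s$ are constant and $|dV|_{\hat g}$ is a positive constant.

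(b) On the end, $\gamma_{ij}-\delta_{ij}=O(r^{-2})$ and $x,\Phi_s=O(r^{-1})$, each derivative gaining one power of $r$.}
\medskip

Condition (a) expresses that the horizons are smooth and bifurcate. Condition (b) follows from much weaker decay on passing to harmonic coordinates, as in Lemma 2 of \cite{MS}. The mass and the charges are defined by
$$x^0=-M/r+O(r^{-2}\ln r),\qquad \Phi_s=Q_s/r+O(r^{-2}\ln r).$$

A {\em Toda black hole} is a static black hole with
\begin{equation}\label{schw}
\gamma=\mu^2\sinh^2\chi\,(d\chi^2+d\Omega_2^2),\qquad u=\ln\tanh(\chi/2),
\end{equation}
in which $x$ and $\Phi_s$ depend only on the harmonic function $u$. Then $\mu D_s=-Q_sdu$ and
\begin{equation}\label{toda}
\mu^2x''=\sum_sU^sQ_s^2e^{2y_s},\qquad x(0)=0,\qquad x-ue_0\ \mbox{ is bounded on }(-\infty,0].
\end{equation}
The substitution $x=ue_0-\sum_sU^s\ln H_s/B_{ss}$ gives the equations for the functions $H_s$ of \cite{IM}.

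\medskip\noindent{\bf Proposition 1.} {\em For given $\mu>0$ and $Q_s$, problem (\ref{toda}) has at most one solution.}

\medskip\noindent{\bf Proof.} For two solutions,
$$\tfrac12\mu^2(|x-\tilde x|^2)''=\mu^2|x'-\tilde x'|^2+\sum_sQ_s^2(y_s-\tilde y_s)(e^{2y_s}-e^{2\tilde y_s})\ge0 .$$
A bounded convex function on $(-\infty,0]$ is non-decreasing. This one is non-negative and vanishes at $0$, so it is zero. $\square$

\medskip
The radial equation has the same form for every $d_1$, so this proves the Hypothesis of Sect.~3 of \cite{IM}.

\section{Solutions with several horizons}

\noindent{\bf Theorem 1.} {\em Let $B_{12}<0$ for two branes $1,2\in S$, and put $K=1-B_{12}>1$. For $Q_1,Q_2>0$ define
\begin{equation}\label{Mxi}
{\cal M}(\xi)=\frac{Q_1\,\xi}{\sqrt{B_{11}-2+2\xi}}+\frac{Q_2\,K/\xi}{\sqrt{B_{22}-2+2K/\xi}},\qquad 1<\xi<K .
\end{equation}
Let $M$ be an interior point of the range of ${\cal M}$. Then for every $N\ge2$ there is a continuum of pairwise non-isometric, axisymmetric static black holes with exactly $N$ horizons, mass $M$, charges $Q_1,Q_2$, and $\Phi_s=0$ for all other $s$.}
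\medskip

The range always has interior points. Indeed, under analytic continuation to $\xi=\infty$ the first term in (\ref{Mxi}) is unbounded and the second tends to zero, so ${\cal M}$ is not constant. Other signs of the charges are obtained by $\Phi_s\mapsto-\Phi_s$.

\subsection{Rods and one-brane solutions}

Take $\gamma=e^{2\nu}(d\rho^2+dz^2)+\rho^2d\phi^2$ and axisymmetric fields. Then (\ref{hm}) is equivalent to the same system on flat $\R^3$. Throughout this section $\Delta$, $\dv$ and products of 1-forms are the flat ones. Equation (\ref{ric}) reduces to Weyl's quadratures
\begin{equation}\label{nu}
\nu_\rho=\rho\,(G_{\rho\rho}-G_{zz}),\qquad \nu_z=2\rho\,G_{\rho z}.
\end{equation}
By (\ref{hm}) these are integrable and imply the remaining equation
$$\nu_{\rho\rho}+\nu_{zz}=-G_{\rho\rho}-G_{zz}.$$

Fix $Z_1<\dots<Z_N$ and let $\ell$ be large. The $i$-th horizon will be the rod $\rho=0$, $|z-\ell Z_i|\le\mu_i$. Assign to it the brane $s(i)=1$ for odd $i$ and $s(i)=2$ for even $i$, together with parameters $q_i>0$ and $\xi_i>1$. With $s=s(i)$, put
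\begin{equation}
n_i=\frac{q_i}{\sqrt{B_{ss}-2+2\xi_i}},\qquad \mu_i=(\xi_i-1)n_i,\qquad P_i=\frac{B_{ss}n_i}{2\mu_i}.
\end{equation}

Around the rod we use spheroidal coordinates, $z-\ell Z_i+{\rm i}\rho=\mu_i\cosh(\chi_i+{\rm i}\theta_i)$, and the functions
$$u_i=\ln\tanh(\chi_i/2),\qquad f_i=e^{2u_i},\qquad \varrho_i=\mu_i^2(\sinh^2\chi_i+\sin^2\theta_i).$$
On axisymmetric functions, omitting the index,
\begin{equation}\label{sph}
\varrho\Delta=\partial_\chi^2+\coth\chi\,\partial_\chi+\Delta_{S^2},\qquad
\varrho\,da\cdot db=a_\chi b_\chi+a_\theta b_\theta,\qquad du_i=\frac{d\chi}{\sinh\chi}.
\end{equation}
In particular $u_i$ is harmonic off the rod.

For the $i$-th rod alone, (\ref{hm}) has the one-brane solution \cite{GM}
\begin{equation}\label{one}
H=1+P_i(1-f_i),\qquad x=u_ie_0-\frac{\ln H}{B_{ss}}\,U^s,\qquad \Phi_s=\frac{q_i}{2\mu_i}\,\frac{1-f_i}{H}.
\end{equation}
Its mass is $\xi_in_i$ and its charge is $q_i$. At large distance $(x,\Phi)=-v_i/r+O(r^{-2})$, where $v_i$ has $x$-component $\mu_ie_0+n_iU^s$ and $\Phi_s$-component $-q_i$. Let $\langle\,,\rangle$ be the scalar product defined by $|dx|^2-\sum d\Phi_s^2$. For different branes,
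\begin{equation}\label{force}
\langle v_i,v_j\rangle=n_in_j(\xi_i\xi_j-K),\qquad s(i)\ne s(j).
\end{equation}
This can take either sign precisely because $K>1$.

For all the rods together, put $u=\sum u_i$ and $f=e^{2u}$. We seek a solution in the form
\begin{equation}
x=ue_0+w_1U^1+w_2U^2,\qquad \Phi_s=c_s+f\psi_s,\qquad c_s=\sum_{s(i)=s}\Phi^H_i\,\zeta(\chi_i).
\end{equation}
Here $\Phi_i^H$ is the value on the rod of the potential (\ref{one}), and $\zeta$ is a cutoff equal to $1$ for $\chi\le1$ and to $0$ for $\chi\ge2$. Write
$$\hat y_s=\sum_tB_{st}w_t,\qquad \Theta_s=f^{-1}d\Phi_s=d\psi_s+2\psi_sdu+f^{-1}dc_s .$$
Equations (\ref{hm}) hold if $W=(w_1,w_2,\psi_1,\psi_2)$ satisfies
\begin{equation}\label{E}
\begin{aligned}
&\Delta w_s-e^{-2\hat y_s}f\,|\Theta_s|^2=0,\\
&\Delta\psi_s+2du\cdot d\psi_s+\dv(f^{-1}dc_s)-2\Theta_s\cdot d\hat y_s=0 .
\end{aligned}
\end{equation}
We denote the left-hand side by $E(W)$, and the same expression for the $i$-th rod alone by $E_i$. Let $\bar W_i$ correspond to (\ref{one}), so that $E_i(\bar W_i)=0$.

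\subsection{The linearized problem}

Fix $\beta=3/4$. Let $X^k_i$ be the space of axisymmetric functions $a$ on the cylinder $\R\times S^2$ which are even in $\chi_i$ and have finite norm $\|a\cosh^\beta\chi_i\|_{C^{k,1/2}}$. We use the same symbol for 4-tuples of such functions. Restriction to $\chi_i>0$ makes them functions on $\R^3$ minus the rod.

For even $a$ we have $a_\chi/\chi=\int_0^1a_{\chi\chi}(\sigma\chi)\,d\sigma$. Also $f_i/\sinh^2\chi_i$ is smooth. Hence (\ref{sph}) shows that $\varrho_iE_i$ is a smooth map $X^2_i\to X^0_i$. Let $L_i$ be its derivative at $\bar W_i$.

\medskip\noindent{\bf Lemma 1.} {\em $L_i:X^2_i\to X^0_i$ is an isomorphism.}

\medskip\noindent{\bf Proof.} Omit the index $i$ and suppose $s(i)=1$. First consider the scalar operators
\begin{equation}\label{scal}
{\cal D}_\omega=\varrho\,\omega^{-1}\dv(\omega\,d\,\cdot\,)=\Omega^{-1}\partial_\chi\Omega\,\partial_\chi+\Delta_{S^2},\qquad\Omega=\omega\sinh\chi,
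\end{equation}
where $\omega=1$, or $\omega$ is $f$ times a smooth positive function of $f\in[0,1]$.

Regard $|\chi|$ as the radius in $\R^2$ in the first case and in $\R^4$ in the second. Then ${\cal D}_\omega$ is the radial part of a smooth elliptic operator without zeroth-order term on $\R^2\times S^2$ or $\R^4\times S^2$. Recall that radial $C^{k,1/2}$ functions are the same as even $C^{k,1/2}$ functions of $\chi$. Since $\Omega\asymp e^\chi$ at infinity and $0<\beta<1$, the function
$$b(\chi)=\int_\chi^\infty\frac{d\sigma}{\Omega(\sigma)}\int_0^\sigma\Omega(\tau)\cosh^{-\beta}\tau\,d\tau$$
satisfies ${\cal D}_\omega b=-\cosh^{-\beta}\chi$ and $0<b\le C\cosh^{-\beta}\chi$. Solve Dirichlet problems on an exhaustion, with $b$ as a barrier, and apply the Schauder estimates. This shows that ${\cal D}_\omega:X^2\to X^0$ is onto. It is injective by the maximum principle.

It remains to reduce $L$ to four such operators. Dots denote variations. Since $\Theta_2=0$ in the background, the $w_2$-component of $L$ is ${\cal D}_1\dot w_2$.

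The $\psi_2$-component is $\varrho e^{2\hat y_2}\dv(e^{-2y_2}d(f\dot\psi_2))$. The function $\Psi=\int_0^fe^{2\hat y_2}df$ solves $\dv(e^{-2y_2}d\Psi)=0$. Putting $f\dot\psi_2=\Psi a$ turns this component into $(\Psi/f){\cal D}_\omega a$ with $\omega=e^{-2y_2}\Psi^2$. This $\omega$ is of the second type.

For the other two components put
$$\eta=B_{11}\dot w_1+B_{12}\dot w_2,\quad \eps=\sqrt{B_{11}}\,H\dot\psi_1,\quad p=1+\frac{2Pf}{H},\quad k=\frac{2\sqrt{P(1+P)}}{H}.$$
Form the same combinations of the components of $L$. They equal $\varrho$ times
$$\Delta\eta+2fk\bigl[du\cdot d\eps+((p+1)\eps+k\eta)|du|^2\bigr]
\quad\mbox{and}\quad
\Delta\eps+2du\cdot d\eps+2k\,du\cdot d\eta .$$
We have $p^2-fk^2=1$, $dp/du=fk^2$ and $dk/du=(p-1)k$. Using these, the substitution
$$\begin{pmatrix}\eta\\ \eps\end{pmatrix}={\cal T}\begin{pmatrix}a_1\\ a_2\end{pmatrix},\qquad {\cal T}=\begin{pmatrix}p&fk\\ -k&-p\end{pmatrix},\qquad\det{\cal T}=-1,$$
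turns the pair into ${\cal T}\,({\cal D}_1a_1,{\cal D}_fa_2)^{\top}$. All the multipliers used are smooth functions of $f\in[0,1]$, as are their inverses, so they preserve $X^k$. $\square$

\subsection{Gluing}

\noindent{\bf Lemma 2.} {\em Let the parameters $(q_i,\xi_i)$ vary in a compact set. For all large $\ell$, system (\ref{E}) has a solution
$$W=\sum_i(\bar W_i+\Xi_i),\qquad \|\Xi_i\|_{X^2_i}\le C/\ell .$$
Away from the rods it depends continuously on the parameters in $C^1_{\rm loc}$. Near each rod it is a smooth even function on the cylinder, and at infinity it has the decay required in (b).}

\medskip\noindent{\bf Proof.} Put $W_i=\bar W_i+\Xi_i$ and
$${\cal R}(\Xi)=E\Bigl(\sum_jW_j\Bigr)-\sum_jE_j(W_j).$$
Take a fixed smooth axisymmetric partition of unity whose $i$-th member equals $1$ near $Z_i$, and dilate it by $\ell$. Call the result $\eta_i$. It suffices to solve
\begin{equation}\label{split}
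\varrho_iE_i(\bar W_i+\Xi_i)+\varrho_i\eta_i{\cal R}(\Xi)=0,\qquad i=1,\dots,N,
\end{equation}
because dividing by $\varrho_i$ and summing gives $E(W)=0$. We claim that for $\|\Xi\|,\|\Xi'\|\le1$,
\begin{equation}\label{est}
\begin{aligned}
\|\varrho_i\eta_i{\cal R}(\Xi)\|_{X^0_i}&\le C\delta,\qquad \delta=\ell^{-1}+\ell^{-\beta}\|\Xi\|,\\
\|\varrho_i\eta_i({\cal R}(\Xi)-{\cal R}(\Xi'))\|_{X^0_i}&\le C\ell^{-\beta}\|\Xi-\Xi'\| .
\end{aligned}
\end{equation}
Let $r_j$ be the distance to the centre of the $j$-th rod. On the support of $\eta_i$ we have $r_j\ge c\max(\ell,r_i)$ for $j\ne i$. There the pair $(u_j,W_j)$ is $O(\delta)$ in the scale-invariant $C^{2,1/2}$ norm. We check (\ref{est}) in two regions.

{\em The region $|\chi_i|\le3$.} The map from the cylinder to $\R^3$ is smooth, and $\chi_i\mapsto-\chi_i$ corresponds to a rotation by $\pi$ about the axis. So the pairs $(u_j,W_j)$, $j\ne i$, pull back to even $C^{2,1/2}$ functions of norm $O(\delta)$. By (\ref{sph}), $\varrho_i{\cal R}\in C^{0,1/2}$ is a smooth function of $W_i$ and of these pairs, with derivatives bounded uniformly in $\ell$. It vanishes when the pairs vanish. This gives (\ref{est}) in this region.

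{\em The region $\chi_i\ge2$.} Here $E(W)-\Delta W$ is a quadratic form in $(du,dW)$ whose coefficients are smooth in $(u,W)$. The same form, evaluated on $(u_j,W_j)$, gives $E_j(W_j)-\Delta W_j$. The Laplacians cancel in ${\cal R}$. Each remaining term has two differentiated factors, and at least one of its factors is controlled by a pair with $j\ne i$. That factor is $O(\delta)$, and some other factor is $O(r_i^{-\beta})$. Since $\varrho_i\asymp r_i^2$ and $r_i\asymp e^{\chi_i}$, the first estimate follows. Varying one factor at a time gives the second.

By Lemma 1 and (\ref{est}), subtracting $L_i^{-1}$ of the left side of (\ref{split}) from $\Xi_i$ defines a contraction of a fixed small ball in $\prod X^2_i$, once $\ell$ is large. Its fixed point satisfies $\|\Xi\|\le C/\ell$.

If the parameters converge, the fixed points subconverge in $C^2_{\rm loc}$ on each cylinder to a solution of the limiting system (\ref{split}) in the same ball. That solution is unique, which gives continuity.

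Near a rod, treat the equations for $w_s$ as elliptic equations on $\R^2\times S^2$, and those for $\psi_s$ on $\R^4\times S^2$. If $W\in C^{k,1/2}$, the former give $w_s\in C^{k+1,1/2}$. The only remaining singular term in the latter, $\psi_s\,\partial_\chi\hat y_s/\sinh\chi$, is then in $C^{k-1,1/2}$. So $\psi_s\in C^{k+1,1/2}$ as well, and $W$ is smooth. At infinity $\Delta W=O(r^{-2-2\beta})$ with $2+2\beta>3$. Hence $W=O(r^{-1})$, and scaled elliptic estimates give the decay of the derivatives. $\square$

\subsection{Regularity of the metric and the struts}

Define $\nu$ by (\ref{nu}), with $\nu\to0$ at infinity. It is constant on each of the $N+1$ segments of the axis between and beyond the rods. Since $d\nu=O(r^{-3})$, it vanishes on the two unbounded segments. Let $\nu_k$ be its value between the rods $k$ and $k+1$.

\medskip\noindent{\bf Lemma 3.} {\em If $\nu_1=\dots=\nu_{N-1}=0$, the solution is a static black hole with $N$ horizons.}

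\medskip\noindent{\bf Proof.} By (\ref{nu}), $\nu/\rho^2$ is smooth away from the rods, and it is $O(r^{-4})$ at infinity, with the corresponding decay of derivatives. So $\gamma$ is smooth on the axis and satisfies (b).

Near the $i$-th rod put
$$\hat x=x^0-u_i,\qquad \hat G=G-du_i\otimes du_i,\qquad e^{2\hat\nu}=e^{2\nu}\,\frac{\sinh^2\chi+\sin^2\theta}{\sinh^2\chi}.$$
The function $\hat x$ is smooth and even. The tensor $\hat G$ equals $du_i\otimes d\hat x+d\hat x\otimes du_i$ plus a smooth even tensor. We have subtracted the Schwarzschild solution of the quadratures, which are linear in $G$. In spheroidal coordinates they now read
\begin{gather*}
\hat\nu_\chi-{\rm i}\hat\nu_\theta=\frac{{\rm i}\sinh\chi\sin\theta}{\sinh(\chi+{\rm i}\theta)}\,\bigl(\hat G_{\chi\chi}-\hat G_{\theta\theta}-2{\rm i}\hat G_{\chi\theta}\bigr),\\
\hat\nu_{\chi\chi}+\hat\nu_{\theta\theta}=-\hat G_{\chi\chi}-\hat G_{\theta\theta}.
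\end{gather*}
The first equation shows that $d\hat\nu$ is bounded, including near the poles. It also gives $\hat\nu_\theta=0$ on the axis, and $\hat\nu_\chi=0$, $\hat\nu_\theta=2\hat x_\theta$ at $\chi=0$. The right side of the second equation is smooth and even across $\chi=0$ and $\theta=0,\pi$. Thus the even extension of $\hat\nu$ is a Lipschitz solution of a Poisson equation with smooth source, and it is smooth. The metric is
$$g=-e^{2\hat x}\tanh^2\frac\chi2\,dt^2+4\mu_i^2e^{-2\hat x}\cosh^4\frac\chi2\,\bigl[e^{2\hat\nu}(d\chi^2+d\theta^2)+\sin^2\theta\,d\phi^2\bigr].$$
It is regular at $\theta=0,\pi$, because $\hat\nu=0$ there. At $\chi=0$ the quantity $|dV|_{\hat g}=e^{2\hat x-\hat\nu}/4\mu_i$ is constant, and so are the $\Phi_s$. This proves (a). The manifold $\Sigma$ is $\R^3$ minus $N$ balls. $\square$

\medskip\noindent{\bf Lemma 4.} {\em The numbers $\nu_k$, the mass and the charges are continuous in the parameters. As $\ell\to\infty$, uniformly on compact sets of parameters,
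\begin{equation}\label{lim}
\ell^2\nu_k\to-4\sum_{i\le k<j}\frac{\langle v_i,v_j\rangle}{(Z_i-Z_j)^2}.
\end{equation}
The mass tends to $\sum_i\xi_in_i$, and the $s$-th charge tends to $\sum_{s(i)=s}q_i$.}

\medskip\noindent{\bf Proof.} The mass and the charges are given by the fluxes of the divergence-free fields $dx^0-\sum\Phi_sD_s$ and $D_s$ through the surfaces $\chi_i=1$. On these surfaces the solution tends in $C^1$ to (\ref{one}). This proves the statements about them.

Now shrink $\R^3$ by the factor $\ell$, and let $r_i$ and $\vartheta_i$ be the distance and the polar angle measured from $Z_i$. At distances of order $\ell$ from the rods, $\Xi_i=O(\ell^{-1-\beta})$. Hence
$$\ell\,(x,\Phi)\to-\sum_iv_i/r_i$$
in $C^1$ on compact sets that avoid the points $Z_i$. We obtain $\nu_k$ by integrating (\ref{nu}) along a fixed arc from the lower unbounded segment to the $k$-th segment. So $\nu_k$ is continuous in the parameters, and $\ell^2\nu_k$ tends to the corresponding quadrature for the limit map with the constant metric $\langle\,,\rangle$. By bilinearity this is given by the Chazy--Curzon formula
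$$-\sum_i\langle v_i,v_i\rangle\frac{\rho^2}{2r_i^4}+\sum_{i<j}\frac{2\langle v_i,v_j\rangle}{(Z_i-Z_j)^2}\bigl(\cos(\vartheta_i-\vartheta_j)-1\bigr).$$
On the $k$-th segment this equals the right side of (\ref{lim}). $\square$

\subsection{Proof of Theorem 1}

Choose $\xi_\pm\in(1,K)$ with ${\cal M}(\xi_-)<M<{\cal M}(\xi_+)$. For small $\epsilon>0$ set
$$Z_i=-\epsilon^{\,i-1}\quad(i\ge1),\qquad q_i=\epsilon^{\,i-2}\quad(i\ge3).$$
As the remaining $N+2$ parameters take $q_1$, $q_2$, $\xi_1$ and $t_k=\xi_k\xi_{k+1}$, $1\le k\le N-1$. Let them range over the box
$$|q_s-Q_s|\le\delta_0,\qquad \xi_1\mbox{ between }\xi_-\mbox{ and }\xi_+,\qquad |t_k-K|\le\delta_0 .$$
For small $\delta_0$, each $\xi_i$ is within $O(\delta_0)$ of $\xi_1$ or of $K/\xi_1$. So all the $\xi_i$ stay in a compact subset of $(1,\infty)$. Therefore $n_i\asymp q_i$ and $\langle v_i,v_j\rangle=O(q_iq_j)$, uniformly in $\epsilon$.

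For $i<j$ the quantity $q_iq_j/(Z_i-Z_j)^2$ has order $\epsilon^{\,j-2}$ if $i=1$, and order $\epsilon^{\,j-i-2}$ if $i\ge2$. Among the pairs $i\le k<j$, it is therefore largest for $(k,k+1)$, and all the others are smaller by a factor $O(\epsilon)$. Lemma 4 and (\ref{force}) give
\begin{align*}
-\frac{\ell^2(Z_k-Z_{k+1})^2}{4n_kn_{k+1}}\,\nu_k&=t_k-K+O(\epsilon)+o(1),\\
(s\mbox{-th charge})-Q_s&=q_s-Q_s+O(\epsilon)+o(1),\\
({\rm mass})-M&={\cal M}(\xi_1)-M+O(\delta_0)+O(\epsilon)+o(1).
\end{align*}
Here $o(1)\to0$ as $\ell\to\infty$ with $\epsilon$ fixed.

Choose $\delta_0$ small, then $\epsilon$ small, then $\ell_0$ large. For $\ell\ge\ell_0$, each of these $N+2$ continuous functions has opposite signs on the corresponding pair of opposite faces of the box. By the Poincar\'e--Miranda theorem they have a common zero. By Lemma 3 we obtain, for every $\ell\ge\ell_0$, a static black hole with $N$ horizons and the prescribed mass and charges.

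Its axial Killing field is unique, since a second one would force spherical symmetry and a connected horizon. So $\rho=V|\partial_\phi|_{\hat g}$ and its conjugate $z$ are intrinsic, up to translation and reflection of $z$. The distance $\ell(Z_N-Z_1)$ between the centres of the outermost rods is then an invariant. Hence different values of $\ell$ give non-isometric solutions. $\square$

\section{Uniqueness theorems}

From now on $\Delta$ and $\dv$ again refer to $\gamma$, and no spatial symmetry is assumed.

\subsection{Orthogonal branes}

The following lemma is the doubling argument of Bunting and Masood-ul-Alam \cite{BM}, with the product of conformal factors introduced by Mars and Simon \cite{MS}.

\medskip\noindent{\bf Lemma 5.} {\em Suppose that for a static black hole
$$G=\sum_kh_k\,a_k^{-2}(da_k\otimes da_k-d\phi_k\otimes d\phi_k),\qquad h_k>0,\quad\sum_kh_k=1,$$
where each pair $(a,\phi)=(a_k,\phi_k)$ satisfies
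$$\Delta\ln a=a^{-2}|d\phi|^2,\qquad \dv(a^{-2}d\phi)=0 .$$
Suppose that $a/V>0$ and $\phi$ are smooth and even on the double, and that $\ln a$ and $\phi$ decay as in (b). Then $\gamma$ has the form (\ref{schw}), and all the $a_k,\phi_k$ are functions of $u$.}

\medskip\noindent{\bf Proof.} The functions $b_\pm=a\pm\phi$ satisfy $\Delta b_\pm=|db_\pm|^2/a\ge0$ and have positive inward derivative on the horizons. So $b_\pm<1$ on $\Sigma$. Comparison with the subharmonic function $r^{-1}+r^{-3/2}$ gives $1-b_\pm\ge c/r$ on the end. We may therefore define $\sigma_k>0$ and $\vartheta_k$ by
$$\Omega^+_k=\frac{(1+a)^2-\phi^2}{4a}=\cosh^2\frac{\sigma_k}2,\qquad
\Omega^-_k=\frac{(1-a)^2-\phi^2}{4a}=\sinh^2\frac{\sigma_k}2,$$
and $\phi/a=\sinh\sigma_k\sinh\vartheta_k$. In these variables the $k$-th term of $G$ is $h_k(d\sigma_k^2-\sinh^2\sigma_k\,d\vartheta_k^2)$, and
$$\Delta\sigma_k=-\sinh\sigma_k\cosh\sigma_k\,|d\vartheta_k|^2 .$$

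Put $\Omega^\pm=\prod_k(\Omega_k^\pm)^{h_k}$ and $g^\pm=(\Omega^\pm)^2\gamma$. By (\ref{ric}) and the conformal transformation law,
\begin{equation}\label{R}
(\Omega^\pm)^2R[g^\pm]=2\sum_kh_k\Bigl[(\cosh\sigma_k\mp1)^2|d\vartheta_k|^2+|d\ln(\Omega^\pm_k/\Omega^\pm)|^2\Bigr]\ge0 .
\end{equation}
Since the $a_k$ are odd, $V\Omega^+$ on one sheet and $V\Omega^-$ on the other form a single smooth positive function on the double. Hence $g^+$ and $g^-$ join smoothly.

We have $\Omega^+=1+O(r^{-2})$, so $g^+$ has zero mass. We also have $\Omega^-=cr^{-2}(1+O(r^{-1}\ln r))$ with $c>0$. So the end of $g^-$ is closed by one point, near which the metric is in $W^{1,p}$ for every finite $p$. At this regularity a single point carries no distributional curvature.

A complete, asymptotically flat, orientable 3-manifold with a continuous $W^{1,3}$ metric, non-negative distributional scalar curvature and zero mass is Euclidean \cite{LL}. So (\ref{R}) vanishes. The $\vartheta_k$ are then constant, and all the $\sigma_k$ equal one harmonic function $-u$. Thus ${\rm Ric}[\gamma]=2du\otimes du$, and $e^u/V$ is smooth, even and positive. The pair $(\gamma,u)$ is a static vacuum black hole, hence the Schwarzschild one \cite{BM}. $\square$

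\medskip\noindent{\bf Theorem 2.} {\em If $B_{st}=0$ for all $s\ne t$, every static black hole is a Toda black hole.}

\medskip\noindent{\bf Proof.} Put $h_s=1/B_{ss}$. The vector $e^\perp=e_0-\sum h_sU^s$ is orthogonal to every $U^s$, and
$$h_0:=|e^\perp|^2=e^\perp\cdot e_0=1-\sum_sh_s .$$
If $h_0>0$, adjoin a brane with $U^0=e^\perp/h_0$ and $\Phi_0=0$. It has $U^0\cdot e_0=1$ and $|U^0|^2=1/h_0$.

A component of $x$ orthogonal to all these vectors is a component of $\varphi$. It is smooth up to the horizons, decays, and solves $\dv_{\hat g}(V\,d\,\cdot\,)=0$. Integration by parts shows that it vanishes. Lemma 5 now applies with $a_s=e^{y_s}$ and $\phi_s=\Phi_s/\sqrt{h_s}$. $\square$

\medskip
Theorems 1 and 2 together give the classification.

\medskip\noindent{\bf Corollary.} {\em Let $(A_{st})$ be the Cartan matrix of a semisimple Lie algebra ${\cal G}$. All static black holes of the model (\ref{act}) are Toda black holes if and only if ${\cal G}=A_1\oplus\dots\oplus A_1$. More generally, if $A_{st}\le0$ for $s\ne t$, this holds if and only if $A$ is diagonal.}

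\subsection{Dyons}

Now let (\ref{act}) contain a single form, with coupling vector $\lambda$, and allow it both an electric potential $\Phi_1$ and a magnetic potential $\Phi_2$. The static equations are (\ref{hm}) and (\ref{ric}) with $\lambda_1=\lambda$ and $\lambda_2=-\lambda$, together with the vanishing of the Poynting vector,
\begin{equation}\label{al}
d\Phi_1\wedge d\Phi_2=0 .
\end{equation}
See eqs.\ (6)--(14) of \cite{MS}, where this constraint is recorded. Our proof rests on it. Static black holes are defined as before.

\medskip\noindent{\bf Theorem 3.} {\em For every $\lambda$, every static black hole of the one-form model is a Toda black hole. In particular it is spherically symmetric and its horizon is connected.}

\medskip\noindent{\bf Proof.} As in Theorem 2, the components of $\varphi$ orthogonal to $\lambda$ vanish. Put $\tau=y_1-y_2=2\lambda\cdot\varphi$ and $b=2|\lambda|^2$. Then
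\begin{equation}\label{tau}
\dv\bigl[d\tau-b(\Phi_1D_1-\Phi_2D_2)\bigr]=0 .
\end{equation}
The function $x^0$ is subharmonic, so $x^0<0$ and $M>0$.

Two cases are immediate. If one potential vanishes identically, Theorem 2 applies with one brane. If $\tau\equiv0$ and $\Phi_2=c\Phi_1$, Lemma 5 applies with $a=V$ and $\phi=\sqrt{1+c^2}\,\Phi_1$. By analyticity it is enough to verify either condition on an open set. We assume from now on that neither holds.

\medskip{\em Step 1: some charge is non-zero, say $Q_1\ne0$.} Near infinity the level sets of $\Phi_1$ are spheres and the integral curves of $D_1$ run out to infinity. If a field $\alpha D_1$ is divergence-free, then $\alpha$ is constant along these curves. If $\alpha$ also has a limit at infinity, it is constant.

By (\ref{al}), $\Phi_2=\Lambda(\Phi_1)$ near infinity, and $D_2=e^{2\tau}\Lambda'D_1$. Hence
$$e^{2\tau}\Lambda'(\Phi_1)=c:=Q_2/Q_1,$$
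and $c\ne0$ because $\Phi_2\not\equiv0$. So $\tau$ is a function of $\Phi_1$, and the current in (\ref{tau}) is a multiple of $D_1$. The same argument gives
$$\tau'(\Phi_1)\,e^{2y_1}-b\,\bigl(\Phi_1-c\Lambda(\Phi_1)\bigr)={\rm const}.$$
If $\tau'\equiv0$, then $\tau\equiv0$ and $\Lambda'=c$, which we have excluded. So on some open set $y_1$ is a function of $\Phi_1$ too, and $D_1$ is closed there.

By analyticity and simple connectivity, $D_s=-Q_s\,dT$ throughout the interior of $\Sigma$, where $T\sim-1/r$ is harmonic. On the open set, $x$ and $\Phi_s$ are functions of $T$ which solve
$$x''=\sum_sU^sQ_s^2e^{2y_s},\qquad\Phi_s'=-Q_se^{2y_s}.$$
A solution of this system continues as long as $x$ stays bounded. So, by analyticity, this description holds in the whole interior. It follows that $G=C\,dT\otimes dT$, with the constant $C=|x'|^2-\sum Q_s^2e^{2y_s}$.

The function $x^0(T)$ is convex and has slope $M>0$ at $T=0$. It can therefore tend to $-\infty$ only as $T\to-\infty$. So $T\to-\infty$ at every horizon, and $(x^0)'$ decreases there to a limit $\mu\ge0$.

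By (a), the form $V\,dT=-Q_1^{-1}e^{-2\lambda\cdot\varphi}V^{-1}d\Phi_1$ is smooth on the double. The identity $dV=(x^0)'\,V\,dT$ shows that $\mu>0$ and that $V\,dT\ne0$ on the horizons. The identity $V\,d\varphi=\varphi'\,V\,dT$ then shows that $\varphi'\to0$. Hence $C=\mu^2$.

Put $u=\mu T$, and let $\Phi_s^H$ be the horizon values of the potentials. Then
$$d(x^0-u)=-\sum_sQ_s(\Phi_s-\Phi_s^H)\,dT$$
is smooth and even on the double. Lemma 5 applies to the single pair $(e^u,0)$, and the solution is a Toda black hole.

\medskip{\em Step 2: $Q_1=Q_2=0$.} We show that this is impossible. Call a function $r^{-n}P$, with $P$ a polynomial on the unit sphere, homogeneous of order $n$ and angular degree $\deg P$. We use the following standard fact about decaying solutions of
$$\Delta F=O(r^{-2})\cdot dF+O(r^{-3})F+{\cal J}.$$

\smallskip\noindent
$(*)$ {\em If ${\cal J}\equiv0$ and $F\not\equiv0$, then $F$ has a non-zero harmonic homogeneous leading term. Suppose instead that ${\cal J}$ has a non-zero leading term of order $n+2$ and angular degree at most $n-2$, with an error smaller by a power of $r$. Then $F$ has a non-zero homogeneous leading term. In both cases the angular degree of that term is less than its order, and the expansion may be differentiated.}

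\smallskip\noindent
This follows by repeatedly inverting the flat Laplacian \cite{Me}. No logarithm appears in the leading term, because the source has no harmonic of degree $n-1$. When ${\cal J}\equiv0$, decay faster than every power is excluded by strong unique continuation \cite{Ho} after a Kelvin transformation.

Since $y_1+y_2=2x^0$, we may assume that $y_1\sim-M_1/r$ with $M_1\ne0$. By $(*)$, $\Phi_1$ has a harmonic leading term $Y$ of some order $m\ge2$. On the unit sphere $Y$ has a zero with non-vanishing gradient. So $\Phi_1$ vanishes on a curve running out to infinity along which $d\Phi_1\ne0$.

Near a point of this curve, (\ref{al}) gives $\Phi_2=\Lambda(\Phi_1)$ with $\Lambda$ analytic on some interval $(-\epsilon,\epsilon)$. The component of $\{|\Phi_1|<\epsilon\}$ through that point contains a neighbourhood of infinity, so the relation holds there, and $\Lambda(0)=0$. The leading term of $\Phi_2$ is harmonic, whereas $Y^j$ is not for $j\ge2$. Hence $c=\Lambda'(0)\ne0$.

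Put
$$\kappa=2\tau+\ln\frac{\Lambda'(\Phi_1)}c,\qquad k=\frac{\Lambda''}{\Lambda'} .$$
Then $\kappa=O(r^{-1})$ and $D_2=ce^\kappa D_1$, so that
\begin{equation}\label{orth}
d\kappa\cdot d\Phi_1=0 .
\end{equation}
From (\ref{tau}) we obtain
\begin{gather*}
\Delta\kappa=D_1\cdot d{\cal A}-2bc\,(e^\kappa-1)\,D_1\cdot d\Phi_2,\\
{\cal A}=k(\Phi_1)(e^{2y_1}-1)+\bigl[k(\Phi_1)-k(0)+2b(\Phi_1-c\Lambda(\Phi_1))\bigr].
\end{gather*}
The last term in the first line is $O(r^{-6})\kappa$.

The first term of ${\cal A}$, unless $k\equiv0$, has a leading term proportional to $Y^j/r$ with $j\ge0$. The bracket, unless it vanishes, has a leading term proportional to $Y^j$ with $j\ge1$. These cannot cancel, since their orders differ modulo $m$. So either $k\equiv0$ and ${\cal A}\equiv0$, or ${\cal A}$ has a leading term ${\cal A}_0$ of one of these two types.

In the latter case ${\cal J}=D_1\cdot d{\cal A}$ has the leading term
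$$dY\cdot d{\cal A}_0=\tfrac12\bigl(\Delta(Y{\cal A}_0)-Y\Delta{\cal A}_0\bigr),$$
where the operations are flat. It is non-zero, because $dY\cdot d(Y^j)=jY^{j-1}|dY|^2$ and $dY\cdot d(Y^j/r)=Y^{j-1}(j|dY|^2/r+mY^2/r^3)$. Its order is $n+2$, with $n=(j+1)m+1$ for the first type and $n=(j+1)m$ for the second. Its angular degree is at most $(j+1)(m-1)\le n-2$. So $(*)$ applies to $\kappa$.

If $\kappa\equiv0$ and $k\equiv0$, then $\tau\equiv0$ and $\Phi_2=c\Phi_1$, which we have excluded. Therefore $\kappa$ has a non-zero leading term $Z$, of some order $n'$ and of angular degree less than $n'$. By (\ref{orth}), $dZ\cdot dY=0$ in the flat metric. Since $Y$ has a definite parity, we may replace $Z$ by its even or odd part, whichever is non-zero. Then
$$Z=p/r^{n'+d},\qquad Y=\tilde p/r^{2m-1}.$$
Here $p$ is a homogeneous polynomial of degree $d<n'$ that is not divisible by $r^2$, and $\tilde p$ is a harmonic polynomial of degree $m-1$. Euler's identity gives
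$$0=r^{n'+d+2m+1}\,dZ\cdot dY=r^2\,dp\cdot d\tilde p+\bigl(n'm-d(m-1)\bigr)\,p\,\tilde p .$$
The numerical coefficient is positive, so the irreducible polynomial $r^2$ divides $p\tilde p$. But it divides neither $p$ nor the non-zero harmonic polynomial $\tilde p$. This contradiction proves the theorem. $\square$

\medskip\noindent{\bf Remark.} {\em For $|\lambda|>1$ the dyon has $B_{12}=1-|\lambda|^2<0$. Its spherically symmetric solutions are exactly those of the model with two electric forms and couplings $\pm\lambda$. The no-hair theorem holds for the first model and fails for the second, so it cannot be decided from the Toda equations alone.}

\section{Some examples}

\subsection{The $A_2$-model with two forms}

Take one scalar and $\lambda_1=-\lambda_2=\sqrt3$, as in \cite{LY,CCPS}. Then $B_{11}=B_{22}=4$, $B_{12}=-2$ and $K=3$. For $Q_1=Q_2=Q$, the range of (\ref{Mxi}) contains the interval
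$$\frac{2\sqrt3}{\sqrt{2+2\sqrt3}}<\frac MQ<\frac12+\frac3{\sqrt8},\qquad\mbox{approximately}\quad 1.482<\frac MQ<1.561 .$$
Since $M>\sqrt2\,Q$ there, each such triple $(M,Q,Q)$ is carried by a non-extremal Reissner--Nordstr\"om black hole with $\varphi=0$. By Theorem 1 it is also carried by a continuum of static solutions with $N$ horizons, for every $N\ge2$.

Every Cartan matrix occurs in (\ref{act}). It suffices to take for $B$ a large multiple of its symmetrization, so that $(B_{st}-1)$ is a Gram matrix. The Corollary thus applies, for instance, to the $A_m$-models of \cite{LY} with $m\ge2$ and to the $B_2$- and $G_2$-models of \cite{LWWZ}.

\subsection{The Kaluza--Klein dyon and the $M2$--$M5$ dyon}

The Kaluza--Klein model has one form and $|\lambda|^2=3$. By Theorem 3, its only static black holes are the spherical dyons of Gibbons and Wiltshire \cite{GW}, including those with vanishing charges.

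In $D=11$ supergravity, take a warped product of a static four-dimensional metric with Ricci-flat spaces of dimensions 2 and 5. Let the 4-form be $F\wedge\tau_3$, where $\tau_3$ is the volume form of the two-dimensional factor. The Chern--Simons term does not contribute. The reduction has two scalars and one form $F$, again with $|\lambda|^2=3$. So within this ansatz, every static black hole belongs to the family of $M2$--$M5$ dyons of Sect.~5.2 of \cite{IM} or to its limits with vanishing charges.

\section{Conclusions}

We have decided the static no-hair problem, for non-degenerate horizons in four dimensions, in all models (\ref{act}) whose intersections are related to semisimple Lie algebras. It holds for orthogonal branes. In every other such model the mass and the charges determine neither the solution nor the number of its horizons. We have also proved uniqueness of the static dyon for an arbitrary dilaton coupling.

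Several questions remain open. We have not treated models with different forms in which all $B_{st}\ge0$ and some off-diagonal entry is positive. Our construction uses Weyl coordinates, so it does not cover $d_1>2$ or non-collinear configurations. Degenerate horizons and the stability of the new solutions have not been considered.

\end{document}
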